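# A short proof of the classification of KK-contractible simple nuclear C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gong–Lin and Elliott–Niu that KK-contractible, stably projectionless, separable simple nuclear C\*-algebras of generalized tracial rank at most one, or of finite nuclear dimension, are classified by their scaled cones of traces. KK-theory is used once, to produce a unitary matrix over the unitization of the domain. Explicit matrix formulas in that unitary then turn tracial existence and uniqueness of homomorphisms into norm existence and uniqueness.

## 1. Introduction

For a C\*-algebra $A$, let $\tilde T(A)$ be the cone of densely finite lower semicontinuous traces, with the topology of pointwise convergence on the Pedersen ideal. Its *scale* is $\Sigma_A(\tau)=\|\tau\|\in[0,\infty]$, and $T(A)$ is the set of tracial states. A separable algebra $A$ is *KK-contractible* if $KK(A,A)=0$. This holds when $A$ satisfies the UCT and $K_0(A)=K_1(A)=0$.

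**Theorem 1.** *Let $A$ and $B$ be separable, simple, nuclear and KK-contractible. Suppose that each satisfies one of the following conditions:*

* (a) *it is $\mathcal Z$-stable and $\tilde T\neq\{0\}$;*
* (b) *it has finite nuclear dimension and $\tilde T\ne\{0\}$;*
* (c) *it is non-unital and has $gTR\le 1$ in the sense of* [GL].

*Let $\Gamma:\tilde T(B)\to\tilde T(A)$ be an isomorphism of topological cones with $\Sigma_A\circ\Gamma=\Sigma_B$. Then there is an isomorphism $\theta:A\to B$ with $\tau\circ\theta=\Gamma(\tau)$ for all $\tau$. In particular, $A\cong B$ if and only if $(\tilde T(A),\Sigma_A)\cong(\tilde T(B),\Sigma_B)$.*

Case (c) is the main theorem of Gong and Lin [GL, Theorem 1.1]. Case (b) is their Theorem 1.2.

### Previous proofs

Case (b) was also proved by Elliott and Niu [EN], and the two works were published jointly as [EGLN1, EGLN2]. The proof in [GL] develops a structure theory for tracial approximation. It also uses model algebras, Robert's classification of maps out of one-dimensional complexes, and a stable uniqueness theorem for approximate homomorphisms. Case (b) further needs the quasidiagonality theorem [TWW], Winter's embedding technique, and a homotopy lemma to remove a UHF tensor factor.

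Nawata [Na] avoided tracial approximation for monotracial $M_{2^\infty}$-stable algebras, still using the stable uniqueness theorem of [EGLN2]. The recent preprint [OAI] classifies the algebras $A\otimes\mathcal W\otimes\mathbb K$ without assuming simplicity, where $\mathcal W$ is the Razak–Jacelon algebra. It takes $\mathcal W\otimes\mathcal W\cong\mathcal W$, a case of Theorem 1, as an input.

The most economical general method I know is the trace-kernel method of Schafhauser [Sc1, Sc2], developed for unital algebras in [CGSTW]. It classifies maps modulo the trace-kernel ideal using complemented partitions of unity [CETW]. It then lifts them using Ext- and KK-groups of separable stable subalgebras of that ideal, the Elliott–Kucerovsky absorption theorem, and a KK-uniqueness theorem, whose general form is due to Szabó [Sz].

### What is new

The contribution is the proof, which works with the trace-kernel ideal but uses none of the machinery just listed. Directly from the definition of $KK$, we obtain a unitary $U\in 1+M_{N+1}(A)$ such that

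$$U\,\mathrm{diag}(a,a,\dots,a)\,U^*\approx \mathrm{diag}(0,a,\dots,a)$$

on a given finite set. This unitary is used three times.

1. It gives an explicit isometry, and compressing to the complement of its range turns a tracially multiplicative map into a nearly multiplicative one (Proposition 6.1). This replaces quasidiagonality, extension theory and model algebras.
2. With a short cancellation formula (Lemma 3.3), it gives uniqueness with no stabilizing summand and no UHF factor (Proposition 6.2).
3. With the same formula, it removes the small corner in the definition of $gTR\le1$. This reduces (c) to (b) (Proposition 7.1).

Several ideas are borrowed. Lemmas 3.1 and 3.2 are forms of Kirchberg's domination argument (see [KP]) and of Matui and Sato's property (SI) [MS]. The existence of $U$ is a case of Lin–Dadarlat–Eilers stable uniqueness [Li, DE], proved here by the classical staircase trick. The isometry in item 1 is suggested by the scaling elements of [BC]. Proposition 5.2 is a form of the theorem of [CETW], proved here by convexity; convex separation is also used in [OAI]. All of these steps are proved below.

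## 2. Conventions and quoted results

**In Sections 3–6, $A$ is separable, simple, nuclear, non-unital, non-elementary and KK-contractible.**

Completely positive contractive (c.p.c.) maps on $A$ are extended unitally to $\tilde A$ and applied entrywise to matrices. We write $a^{(n)}$ and $\phi^{(n)}$ for $n$-fold direct sums. When the size is clear, we write $a$ for $a^{(n)}$.

The *defects* of $\phi$ are the elements $\phi(ab)-\phi(a)\phi(b)$. Unitization creates no new defects. We say that $\phi$ is *multiplicative on* a positive element $h$ if $h$ commutes with $\phi(A)$ and annihilates every defect.

We write $\precsim$ for Cuntz subequivalence, $\langle a\rangle$ for Cuntz classes, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. If $a,b\geq 0$ and $\|a-b\|<\varepsilon$, then $(a-\varepsilon-\delta)_+\precsim(b-\delta)_+$ for all $\delta\ge0$.

Fix a free ultrafilter $\omega$, and let $B_\omega$ be the norm ultrapower of $B$. *Saturation* means Kirchberg's $\varepsilon$-test [Ki, Lemma A.1]: countably many conditions $\lim_\omega f_n^{j}(x_n)=0$ on a sequence in a fixed ball can be met exactly if any finitely many can be met to arbitrary accuracy.

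For a positive contraction $e$, put $x=e^{1/2}$ and $y=(1-e)^{1/2}$. The unitary $R(e)=\begin{pmatrix}y&x\\-x&y\end{pmatrix}$ satisfies

$$R(e)(a\oplus b)-(b\oplus a)R(e)=\begin{pmatrix}ya-by&xb-bx\\ ax-xa&yb-ay\end{pmatrix}.\tag{2.1}$$

We use textbook results freely, including Choi–Effros lifting, Connes' theorem and Elliott's intertwining argument. We also use three standard regularity facts. Let $B$ be separable, simple, nuclear, $\mathcal Z$-stable and stably projectionless, and let $a,b\in(B\otimes\mathbb K)_+$.

* **(Z1)** If $d_\tau(a)\le d_\tau(b)$ for all $\tau\in\tilde T(B)$, then $a\precsim b$. See [Rø2] and [ERS, §6].
* **(Z2)** Every continuous linear function on $\tilde T(B)$ that is strictly positive away from $0$ has the form $\tau\mapsto d_\tau(a)$. See [ERS, §6].
* **(Z3)** $B\subseteq\overline{GL(\tilde B)}$, and Cuntz equivalent elements $a,b$ generate isomorphic Hilbert modules. See [Ro2].

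In (Z3), the module isomorphism gives $x$ such that $x^*x=a$ and $xx^*$ generates the same hereditary subalgebra as $b$. Conjugating by the partial isometry of $x$, and using (Z1), we obtain:

* **(Z4)** Two hereditary subalgebras of $B\otimes\mathbb K$ on which each trace has the same norm are isomorphic by a trace-preserving isomorphism.

The few other quoted results are stated where they are used.

## 3. Intertwiners

**Lemma 3.1.** *Let $F\subset A$ be finite and $\varepsilon>0$. There are a norm-one $b\in A_+$, a number $\delta\in(0,1)$, and finitely many $c_p,d_p\in\tilde A$ with the following property. Let $\pi,\sigma$ be representations of $A$ on Hilbert spaces $H,K$. Let $t:K\to H$ be a contraction with $t^*t\in\sigma(A)'$ and $\|\pi(b)t-t\|\le\delta$. Then $r=\sum_p\pi(d_p)\,t\,\sigma(c_p)$ satisfies*

$$\|r^*r-t^*t\|<\varepsilon,\qquad \|\pi(a)r-r\sigma(a)\|<\varepsilon\quad(a\in F).$$

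*Proof.* Put $G=\{1\}\cup F\cup\{a^*a:a\in F\}$ and let $\eta>0$. By nuclearity, choose unital completely positive maps $\alpha:\tilde A\to M_k$ and $\beta:M_k\to\tilde A$ with $\|\beta\alpha(a)-a\|<\eta$ on $G$. The matrix $(\beta(e_{ij}))$ is positive, so $\beta(e_{ij})=\sum_{l=1}^k c_{li}^*c_{lj}$ for some $c_{li}\in\tilde A$.

Represent $A$ irreducibly, and let $\lambda$ be the state given by a unit vector $\xi$. Then $\tilde A$ acts faithfully and contains no nonzero compact operator. Glimm's lemma in matrix form [Da, Lemma II.5.2] says that every unital completely positive map from $\tilde A$ to a matrix algebra is then a pointwise limit of compressions. Applied to $\alpha^{(k)}$, it gives vectors $\xi_{li}$ with $\langle a\xi_{l'j},\xi_{li}\rangle$ as close as we wish to $\delta_{ll'}\alpha(a)_{ij}$ for $a\in G$. By Kadison transitivity, $\xi_{li}=d_{li}\xi$ with $d_{li}\in A$. Writing $p,q$ for the double indices, we get

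$$\Big\|\sum_{p,q}\lambda(d_p^*ad_q)\,c_p^*c_q-a\Big\|<\eta\qquad(a\in G).$$

By excision of pure states [AAP, Proposition 2.2], there is a norm-one $b\in A_+$ making $\|bxb-\lambda(x)b^2\|$ as small as we wish for the finitely many elements $x=d_p^*ad_q$. If $\delta$ is also small, then $t^*\pi(x)t$ is as close as we wish to $\lambda(x)t^*t$. So $b$ and $\delta$ can be chosen, independently of $\pi,\sigma,t$, such that

$$\|r^*\pi(a)r-t^*t\,\sigma(a)\|<\eta\qquad(a\in G).$$

Taking $a=1$ gives $\|r^*r-t^*t\|<\eta$. Expanding $(\pi(a)r-r\sigma(a))^*(\pi(a)r-r\sigma(a))$ bounds its norm by $(1+\|a\|)^2\eta$ for $a\in F$. Take $\eta$ small. ∎

**Lemma 3.2.** *Let $B$ be a C\*-algebra and let $e,k\in B_\omega$ be positive contractions. Let $\phi:A\to B_\omega$ and $\sigma:A\to M_m(B_\omega)$ be c.p.c. maps that are multiplicative on $1-e$ and on $k$, respectively. Suppose that, for every norm-one $b\in A_+$, the elements $k$ and $y=(1-e)\phi(b)$ are represented by positive contractions $k_n,y_n$ such that, for each $\delta\in(0,1)$,*

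$$m\langle(k_n-\delta)_+\rangle\le\langle(y_n-1+\delta)_+\rangle\quad\text{for $\omega$-almost all }n.\tag{3.1}$$

*Then there is a row $r\in M_{1,m}(B_\omega)$ with*

$$r^*r=k^21_m,\qquad er=0,\qquad\phi(a)r=r\sigma(a)\quad(a\in A).$$

*Proof.* Given $F$ and $\varepsilon$, take $b,c_p,d_p$ from Lemma 3.1. For any $\delta\in(0,1)$, (3.1) gives rows $t_n=(y_n-1+\delta)_+^{1/2}z_n$ with $t_n^*t_n$ arbitrarily close to $(k_n-\delta)_+^21_m$. They satisfy $\|y_nt_n-t_n\|\le\delta\|t_n\|$. Saturation gives a row $t$ with $t^*t=k^21_m$ and $yt=t$. Since $y\le1-e\le1$ and $y\le\phi(b)\le1$, we have $et=0$ and $\phi(b)t=t$.

Represent $\tilde B_\omega$ faithfully. Then $\phi$ and $\sigma$ restrict to representations on the closed ranges $H$ of $1-e$ and $K$ of $k1_m$. The operator $t$ maps $K$ into $H$ and vanishes on $K^\perp$. By Lemma 3.1, $r=\sum_p\phi(d_p)t\sigma(c_p)$ satisfies the first relation within $\varepsilon$, and the third within $\varepsilon$ on $F$. Also $er=0$. Apply saturation again. ∎

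Such a row lets us cancel a direct summand.

**Lemma 3.3.** *Let $\phi,\psi:A\to E$ and $\sigma:A\to M_m(E)$ be $\ast$-homomorphisms, and let $W\in1+M_{1+m}(E)$ be unitary. Let $f\in E$ be a positive contraction that commutes with $\phi(A)$ and $\psi(A)$ and acts as a unit on $(\phi-\psi)(A)$ and on the entries of $W-1$. Suppose that $r\in M_{1,m}(E)$ satisfies*

$$r^*r=f^21_m,\qquad fr=0,\qquad\psi(a)r=r\sigma(a)\quad(a\in A).$$

*Put $\Phi=\phi\oplus\sigma$ and $\Psi=\psi\oplus\sigma$. Then there is a unitary $u\in1+E$ with*

$$\|u\phi(a)-\psi(a)u\|\le\|W\Phi(a)-\Psi(a)W\|\qquad(a\in A).$$

*Proof.* The row $s=(f\;\;r)$ satisfies $s^*s=f^21_{1+m}$, which acts as a unit on $W-1$. Hence $u=1+s(W-1)s^*$ is unitary.

We have $(\phi-\psi)(a)r=(\phi-\psi)(a)fr=0$. Therefore $s\Phi(a)=\phi(a)s$ and $s\Psi(a)=\psi(a)s$. Also $s(\Phi-\Psi)(a)s^*=(\phi-\psi)(a)$. Together these give

$$u\phi(a)-\psi(a)u=s\big(W\Phi(a)-\Psi(a)W\big)s^*.\qquad∎$$

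## 4. The unitary $U$

**Proposition 4.1.** *For every finite $F\subset A$ and $\varepsilon>0$, there are $N\geq 1$ and a unitary $U\in1+M_{N+1}(A)$ with*

$$\|Ua^{(N+1)}-(0\oplus a^{(N)})U\|<\varepsilon\qquad(a\in F).$$

*Proof.* We may assume $F=F^*$. Let $H_A=\ell^2\otimes A$, with adjointable operators $\mathcal L(H_A)=M(A\otimes\mathbb K)$.

In Cuntz's picture [JT, §4.1], $KK(A,A)=0$ gives strictly continuous paths of $\ast$-homomorphisms $\alpha_t,\beta_t:A\to\mathcal L(H_A)$, $t\in[0,1]$, such that $t\mapsto\alpha_t(a)-\beta_t(a)$ lies in $C([0,1],A\otimes\mathbb K)$ and

$$\alpha_0(a)=a\otimes e_{11},\qquad\beta_0=\alpha_1=\beta_1=0.$$

*Step 1: the staircase.* Take $e=(e_t)$ far out in a quasicentral approximate unit of $C([0,1],A\otimes\mathbb K)$. Then $R_t=R(e_t)$ is a norm-continuous path in $1+M_2(A\otimes\mathbb K)$. By (2.1), we can arrange that

$$\|R_t(\alpha_t\oplus\beta_{t'})(a)-(\beta_t\oplus\alpha_{t'})(a)R_t\|<\varepsilon\qquad(a\in F)\tag{4.1}$$

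whenever $t=t'$. The operator in (4.1) is norm continuous in $(t,t')$, because $R_t-1$ and $\alpha_t(a)-\beta_t(a)$ are norm-continuous paths of compact operators. So, for some $n$, (4.1) holds whenever $|t-t'|\le1/n$.

Reindex, writing $\alpha_i,\beta_i$ for the maps at time $i/n$, and put $\rho=\bigoplus_{i=1}^n(\alpha_i\oplus\beta_i)$. Let $\sim$ denote conjugacy within $\varepsilon$ on $F$ by a unitary of the form $1+{}$compact. Two applications of (4.1), with $\alpha_n=\beta_n$, give

$$\begin{aligned}\alpha_0\oplus\rho&\sim\alpha_0\oplus(\beta_1\oplus\alpha_1)\oplus\dots\oplus(\beta_n\oplus\alpha_n)\\
&=(\alpha_0\oplus\beta_1)\oplus\dots\oplus(\alpha_{n-1}\oplus\beta_n)\oplus\alpha_n\\
&\sim(\beta_0\oplus\alpha_1)\oplus\dots\oplus(\beta_{n-1}\oplus\alpha_n)\oplus\beta_n=\beta_0\oplus\rho.\end{aligned}$$

The equalities only move brackets. Splitting off the first coordinate, we obtain a $\ast$-homomorphism $\sigma:A\to\mathcal L(H_A)$ and a unitary $W\in1+\mathbb K(A\oplus H_A)$ with

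$$\|W(a\oplus\sigma(a))-(0\oplus\sigma(a))W\|<2\varepsilon\qquad(a\in F).$$

*Step 2: replacing $\sigma(a)$ by $a^{(\infty)}$.* Take $b,\delta$ from Lemma 3.1 for $F$ and a sufficiently small tolerance, and put $b'=(b-1+\delta)_+\neq0$. Let $h\in A$ be a strictly positive contraction. Write $1=\sum_jg_j(h)$ strictly, with $0\le g_j\in C_c((0,1])$. By simplicity, each $g_j(h)$ is a finite sum of elements $x^*x$ with $x\in b'A$. Thus $1=\sum_ix_i^*x_i$ strictly, with $x_i\in b'A$ (as in [Br]).

The column $(x_i)$ is an adjointable isometry $A\to H_A$. Its infinite repeat, after relabelling coordinates, is an isometry $t\in\mathcal L(H_A)$ with $\|b^{(\infty)}t-t\|\le\delta$. Apply Lemma 3.1 in a faithful representation of $\mathcal L(H_A)$, and replace the resulting $r$ by $r|r|^{-1}$. This gives an isometry $r\in\mathcal L(H_A)$ with $\|a^{(\infty)}r-r\sigma(a)\|<\varepsilon$ on $F$.

Put $s=1\oplus r$. Then $U'=1+s(W-1)s^*$ is a unitary in $1+\mathbb K(A\oplus H_A)$. For $a\in F$, the operator $U'(a\oplus a^{(\infty)})-(0\oplus a^{(\infty)})U'$ is within $4\varepsilon$ of

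$$s\big(W(a\oplus\sigma(a))-(0\oplus\sigma(a))W\big)s^*,$$

so it has norm less than $6\varepsilon$. Finally, $U'$ is a norm limit of unitaries in $\bigcup_N(1+M_{N+1}(A))$. This proves the statement with $6\varepsilon$ in place of $\varepsilon$. ∎

## 5. Maps modulo the trace-kernel ideal

**In Sections 5 and 6, $B$ is as in (Z1)–(Z4), all its traces are bounded, and $T(B)$ is nonempty and compact. We fix a continuous affine map $\gamma:T(B)\to T(A)$.**

Tracial states are extended to states on $\tilde B$, and then to matrices without normalization. For $x=(x_n)\in\tilde B_\omega$, put $\|x\|_2=\lim_\omega\sup_{\tau\in T(B)}\tau(x_n^*x_n)^{1/2}$. The *trace-kernel ideal* is $J=\{x\in B_\omega:\|x\|_2=0\}$, and $\equiv$ denotes entrywise congruence modulo $J$. A map $\phi:A\to B_\omega$ *has trace* $\gamma$ if

$$\lim_\omega\sup_{\tau\in T(B)}|\tau(\phi(a)_n)-\gamma(\tau)(a)|=0\qquad(a\in A).$$

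Let $\mathrm{Aff}$ be the space of continuous affine complex functions on $T(B)$, and put $\hat x(\tau)=\tau(x)$. The states of $\mathrm{Aff}$ are the point evaluations, and they span its dual.

**Lemma 5.1.** *Let $P_1,\dots,P_m$ be $\ast$-polynomials in finitely many noncommuting variables, with coefficients in $\tilde B$. As $x$ ranges over tuples of contractions in $B$, the set of tuples $(\widehat{P_j(x)})_j$ has convex norm closure in $\mathrm{Aff}^m$.*

*Proof.* Let $x,y$ be two such tuples. The tracial GNS closure of $\mathcal Z$ is a II$_1$ factor. By Kaplansky density, there is therefore a positive contraction $z\in\mathcal Z$ whose distribution $\mu$ is as weak\* close as we wish to $\frac12(\delta_0+\delta_1)$. Put $w=x\otimes z+y\otimes(1-z)$. Uniformly in $\tau$,

$$(\tau\otimes\mathrm{tr})(P_j(w))=\int\tau\big(P_j(tx+(1-t)y)\big)\,d\mu(t)\approx\tfrac12\tau(P_j(x))+\tfrac12\tau(P_j(y)).$$

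Some isomorphism $B\to B\otimes\mathcal Z$ is approximately unitarily equivalent to $b\mapsto b\otimes1$ [TW, §2]. So there is an isomorphism $\kappa:B\otimes\mathcal Z\to B$ with $\tau\circ\kappa=\tau\otimes\mathrm{tr}$ for all $\tau$, and with $\kappa(b\otimes1)$ as close as we wish to $b$ for each coefficient $b$. The tuple $\kappa(w)$ approximately realizes the midpoint. ∎

**Proposition 5.2.**

1. *There are c.p.c. maps $\phi_n:A\to B$ such that $\phi=(\phi_n):A\to B_\omega$ has trace $\gamma$ and has all its defects in $J$.*
2. *If $\phi,\psi:A\to B_\omega$ are $\ast$-homomorphisms with trace $\gamma$, then there is a unitary $u\in\tilde B_\omega$ with $u\phi(a)u^*\equiv\psi(a)$ for all $a\in A$.*

*Proof.* (1) Let $S\subset T(B)$ be finite, with average $\tau_0$. The algebra $M=\pi_{\tau_0}(B)''$ is of type II$_1$, since $B$ has no nonzero finite-dimensional representation. Each $\tau\in S$ equals $\tau_0(z_\tau\,\cdot)$ for a positive central $z_\tau\in M$.

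Partition $1$ into nonzero central projections $q_1,\dots,q_l$ on which every $z_\tau$ is nearly constant. Put $\tau_j=\tau_0(q_j\,\cdot)/\tau_0(q_j)$. Then $\tau'=\sum_j\tau(q_j)\tau_j$ is as close as we wish to $\tau$, for each $\tau\in S$.

By Connes' theorem, $\pi_{\gamma(\tau_j)}(A)''$ is hyperfinite. It therefore embeds, preserving the trace, in the hyperfinite II$_1$ factor, which embeds unitally in $q_jM$. The sum of these maps is a $\ast$-homomorphism $\theta:A\to M$ with $\tau\circ\theta=\gamma(\tau')$ for $\tau\in S$. By continuity, $\gamma(\tau')$ is weak\* close to $\gamma(\tau)$.

Let $A^\circ$ be a countable dense $\mathbb Q[i]$-$\ast$-subalgebra of $A$. Take variables $x_a\in B$ with $\|x_a\|\le\|a\|$, for $a\in A^\circ$, and consider the conditions

$$\tau(x_a)=\gamma(\tau)(a),\qquad\tau(Q^*Q)=0.$$

Here $Q$ runs over the expressions $x_{a+\lambda b}-x_a-\lambda x_b$, $\;x_{ab}-x_ax_b$ and $x_{a^*}-x_a^*$.

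By Kaplansky density applied to $\theta$, any finitely many of these conditions can be met approximately on any finite set $S$. Pointwise convergence is weak convergence in $\mathrm{Aff}^m$, and norm-closed convex sets are weakly closed. So, by Lemma 5.1, they can be met approximately and uniformly on $T(B)$. Saturation gives a contractive $\ast$-homomorphism $A^\circ\to B_\omega/J$ with the required traces. Extend it to $A$, and lift it to a c.p.c. map into $\ell^\infty(B)$ by the Choi–Effros theorem.

(2) Fix a finite set $F\subset A$ and $\varepsilon>0$. Put

$$P_n(x)=|1-x^*x|^2+\sum_{a\in F}|x\phi(a)_n-\psi(a)_nx|^2.$$

We claim that, for $\omega$-almost all $n$, each $\tau\in T(B)$ admits a contraction $x\in B$ with $\tau(P_n(x))<\varepsilon$.

If not, choose counterexamples $\tau_n$, and let $(M,\tau_\omega)$ be the tracial ultraproduct of the algebras $M_n=\pi_{\tau_n}(B)''$. By Dixmier averaging, each positive central $z\in M$ is represented by a bounded sequence of positive central elements $z_n\in M_n$. The functionals $\tau_n(z_n\,\cdot)$ are uniformly bounded traces on $B$, so

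$$\tau_\omega(z\phi(a))=\tau_\omega(z\psi(a))\qquad(a\in\tilde A).$$

Thus $\phi$ and $\psi$ induce unital normal embeddings of $\pi_{\tau_\omega\circ\phi}(\tilde A)''$ into $M$ with the same centre-valued trace. They are unitarily equivalent on each finite-dimensional subalgebra. By Connes' theorem, they are approximately unitarily equivalent in the 2-norm of $\tau_\omega$. Kaplansky density now gives contractions $x_n\in B$ with $\lim_\omega\tau_n(P_n(x_n))<\varepsilon$. This contradiction proves the claim.

For $n$ as in the claim, a single contraction $x$ works for all $\tau$. Otherwise, by Lemma 5.1 and Hahn–Banach, a nonzero functional would separate the functions $\widehat{P_n(x)}$ from the open convex set of real affine functions $g<\varepsilon$. This functional must be positive, so it is a multiple of evaluation at some $\tau$. Then $\tau(P_n(x))\geq\varepsilon$ for all $x$, contrary to the claim.

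Saturation gives a contraction $v\in B_\omega$ with $\|1-v^*v\|_2=0$ and $v\phi(a)\equiv\psi(a)v$ for all $a$. By (Z3), $v$ is represented by invertibles of $\tilde B$. Hence $v=u|v|$ with $u\in\tilde B_\omega$ unitary. Since $\|u-v\|_2=0$, this $u$ works. ∎

## 6. Existence and uniqueness in norm

We begin with two observations.

**(J1)** *For each separable C\*-subalgebra $C\subseteq B_\omega$, there is a positive contraction $e\in J$ that commutes with $C$ and acts as a unit on $C\cap J$.* As in [KR], apply saturation to an approximate unit of $C\cap J$ that is quasicentral in $C$.

**(J2)** *In Lemma 3.2, condition (3.1) is automatic if $e,k\in J$ and $\phi$ has trace $\gamma$.* Indeed, $\phi$ is then multiplicative modulo $J$, so $(y-1+\delta)_+\equiv\phi((b-1+\delta)_+)$. Simplicity of $A$ and compactness of $T(B)$ give

$$\eta=\min_{\tau\in T(B)}\gamma(\tau)\big((b-1+\delta)_+\big)>0.$$

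For $\omega$-almost all $n$ and every $\tau\in T(B)$,

$$m\,d_\tau((k_n-\delta)_+)\le m\delta^{-2}\tau(k_n^2)<\eta/2<d_\tau((y_n-1+\delta)_+).$$

Now apply (Z1).

Call a c.p.c. map $\theta:A\to B$ an *$(F,\varepsilon)$-model* if, for all $a,b\in F$ and $\tau\in T(B)$,

$$\|\theta(ab)-\theta(a)\theta(b)\|<\varepsilon,\qquad|\tau(\theta(a))-\gamma(\tau)(a)|<\varepsilon.$$

**Proposition 6.1.** *There is an $(F,\varepsilon)$-model for every finite $F\subset A$ and $\varepsilon>0$.*

*Proof.* We may assume that $F$ consists of contractions. Take $U,N$ from Proposition 4.1, $\phi=(\phi_n)$ from Proposition 5.2(1), and $e$ from (J1) for $C^*(\phi(A))$. Put

$$c=(2e-1)_+,\qquad g=(1-2e)_+,\qquad k=2(e-e^2)^{1/2},\qquad s=(1-c^2)^{1/2}.$$

Then $cg=0$ and $g^2+k^2=s^2$. Every defect $\Delta$ of $\phi$ satisfies $e\Delta=\Delta$. Hence $c\Delta=\Delta$, while $\phi$ is multiplicative on $1-e$, on $k$ and on $s$. Lemma 3.2 and (J2) give a row $r$ with

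$$r^*r=k^21_N,\qquad er=0,\qquad\phi(a)r=r\phi^{(N)}(a).$$

In particular, $cr=0$ and $r\equiv0$.

Put $\Phi=0\oplus\phi\oplus\phi^{(N)}$. Define $(N+2)\times(N+1)$ matrices over $\tilde B_\omega$ by

$$I=\begin{pmatrix}0&0\\1&0\\0&1_N\end{pmatrix},\qquad T=\begin{pmatrix}s&0\\0&r\\0&g1_N\end{pmatrix},\qquad V=cI+T\phi(U).$$

Direct multiplication gives

$$T^*T=s^2,\qquad cI^*T=0,\qquad\Phi(a)I=I\phi^{(N+1)}(a),\qquad\Phi(a)T=T(0\oplus\phi^{(N)}(a)).$$

Since $T^*T=s^2$, both $T$ and $T\phi(U)$ annihilate defects. We deduce four facts.

* (i) $V^*V=c^2+s^2\phi(U)^*\phi(U)=c^2+s^2=1$.
* (ii) $V\Delta=I\Delta$ for every defect $\Delta$ of $\phi$.
* (iii) $V\phi^{(N+1)}(a)-\Phi(a)V=T\phi\big(Ua^{(N+1)}-(0\oplus a^{(N)})U\big)$. This has norm less than $\varepsilon$ for $a\in F$.
* (iv) The projection $p=1-VV^*$ satisfies $p\equiv0\oplus1\oplus0_N$. Indeed, $c\equiv0$, $r\equiv0$, $s\equiv g\equiv1$, and $\phi(U)$ is unitary modulo $J$.

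Put $\theta(a)=p\Phi(a)p$. For $a,b\in F$ and $\Delta=\phi(ab)-\phi(a)\phi(b)$,

$$\theta(ab)-\theta(a)\theta(b)=pI\Delta I^*p+p\Phi(a)VV^*\Phi(b)p.$$

Since $pV=0$, the first term vanishes by (ii), and the second has norm less than $\varepsilon$ by (iii). By (iv), $\theta(a)\equiv0\oplus\phi(a)\oplus0_N$, so $\theta$ has trace $\gamma$.

Represent $V$ by isometries $V_n\in M_{N+2,N+1}(\tilde B)$, and put $p_n=1-V_nV_n^*$. For $\omega$-almost all $n$, the c.p.c. map

$$a\mapsto p_n\big(0\oplus\phi_n^{(N+1)}(a)\big)p_n$$

satisfies both inequalities in the definition of a model. It takes values in $p_nM_{N+2}(B)p_n$. On this hereditary subalgebra, each $\tau\in T(B)$ has norm $\tau(p_n)=(N+2)-(N+1)=1$. By (Z4), there is a trace-preserving isomorphism from it onto $B$. Compose with that isomorphism. ∎

**Proposition 6.2.** *For every finite $F\subset A$ and $\varepsilon>0$, there is a pair $(G,\delta)$ such that any two $(G,\delta)$-models are conjugate, within $\varepsilon$ on $F$, by a unitary of $\tilde B$.*

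*Proof.* A sequence of counterexamples would give two $\ast$-homomorphisms $\phi,\psi:A\to B_\omega$ with trace $\gamma$. Unitaries of $\tilde B_\omega$ lift to sequences of unitaries, so it suffices to show that any such $\phi,\psi$ are approximately unitarily equivalent. By Proposition 5.2(2), we may assume $\phi(a)\equiv\psi(a)$ for all $a$.

Take $U,N$ from Proposition 4.1 for $(F,\varepsilon/2)$, and take $e$ from (J1) for $C^*(\phi(A),\psi(A))$. By (2.1), $R=R(e1_N)$ conjugates $\sigma=\phi^{(N)}\oplus\psi^{(N)}$ exactly to $\psi^{(N)}\oplus\phi^{(N)}$. Put

$$W=(1\oplus R^*)\,(\psi(U)^*\oplus1_N)\,(1\oplus R)\,(\phi(U)\oplus1_N).$$

Read from right to left, its four factors implement

$$\phi\oplus\sigma\ \leadsto\ 0\oplus\sigma\ \leadsto\ 0\oplus\psi^{(N)}\oplus\phi^{(N)}\ \leadsto\ \psi\oplus\psi^{(N)}\oplus\phi^{(N)}\ \leadsto\ \psi\oplus\sigma,$$

with total error less than $\varepsilon$ on $F$. Moreover $W\equiv1$, since $R\equiv1$ and $\phi(U)\equiv\psi(U)$.

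Take $f\in J$ from (J1) for the algebra generated by $\phi(A)$, $\psi(A)$ and the entries of $W-1$. Apply Lemma 3.2 and (J2) to $\psi$ and $\sigma$, with $f$ in the roles of both $e$ and $k$. This supplies the row needed in Lemma 3.3, which gives a unitary $u$ with $\|u\phi(a)u^*-\psi(a)\|<\varepsilon$ on $F$. ∎

**Theorem 6.3.** *There is a $\ast$-homomorphism $\theta:A\to B$ with $\tau\circ\theta=\gamma(\tau)$ for all $\tau\in T(B)$. It is unique up to approximate unitary equivalence.*

*Proof.* Uniqueness follows from Proposition 6.2. For existence, take increasing finite sets $F_n$ with dense union. Let $(G_n,\delta_n)$ correspond to $(F_n,2^{-n})$ in Proposition 6.2. We may assume that $G_n\supseteq F_n$, that the $G_n$ increase, and that $\delta_n\downarrow0$.

Choose $(G_n,\delta_n)$-models $\theta_n$. Unitary conjugates of models are models, so we can arrange inductively that $\|\theta_{n+1}(a)-\theta_n(a)\|<2^{-n}$ on $F_n$. The pointwise limit is the required map. ∎

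## 7. Generalized tracial rank one

We use only the following part of the definition of $gTR(A)\le1$ [GL, Definitions 12.1 and 15.6]. Given a finite $F\subset A$, $\varepsilon>0$ and a nonzero $b\in A_+$, there are:

* an element $h\in A_+$ with $h\precsim b$;
* a C\*-subalgebra $D\subseteq A$ orthogonal to $h$, isomorphic to a hereditary subalgebra of a stably projectionless one-dimensional noncommutative CW complex;
* c.p.c. maps $\phi:A\to\overline{hAh}$ and $\psi:A\to D$, multiplicative within $\varepsilon$ on $F$, with $\|a-\phi(a)-\psi(a)\|<\varepsilon$ and $\|\psi(a)\|\ge(1-\varepsilon)\|a\|$ for $a\in F$.

Such a $D$ has nuclear dimension at most one [Wi, WZ]. By Robert's comparison theorem [Ro1], Cuntz classes over an algebra of nuclear dimension at most one satisfy

$$(j+1)X\le jY\ \text{ for some }j\geq 1\quad\Longrightarrow\quad X\le2Y.\tag{7.1}$$

**Proposition 7.1.** *Let $A$ be separable, simple, nuclear, non-unital and KK-contractible, with $gTR(A)\le1$. Then $A$ is stably projectionless and has nuclear dimension at most one.*

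*Proof.* Let $(a_j)$ be dense among the norm-one positive elements of $A$. By simplicity, choose nonzero $b_n\in A_+$ with $b_n\precsim(a_j-\frac12)_+$ for $j\le n$. Apply the definition with $b=b_n$, increasing finite sets, and tolerances tending to zero. This gives $h_n,D_n,\phi_n,\psi_n$. For each nonzero $b\in A_+$, we have $h_n\precsim b$ for all large $n$.

The induced maps $\phi,\psi:A\to A_\omega$ are $\ast$-homomorphisms with orthogonal ranges, and $\phi+\psi$ is the canonical inclusion $\iota$. Since $\psi$ embeds $A$ in $\prod_\omega D_n$, the algebra $A$ is stably projectionless. In particular it is non-elementary, so Sections 3 and 4 apply.

We use the following transfer principle. Suppose $x,y\in A_+$ satisfy $i\langle x\rangle\le j\langle y\rangle$, and let $\varepsilon>0$. Then there is $\eta>0$ such that, for all large $n$,

$$i\langle(\psi_n(x)-\varepsilon)_+\rangle\le j\langle(\psi_n(y)-\eta)_+\rangle\quad\text{over }D_n.\tag{7.2}$$

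To see this, choose a matrix $z$ with $\|z^*y^{(j)}z-x^{(i)}\|<\varepsilon/2$, take $\eta\|z\|^2<\varepsilon/4$, and apply $\psi_n$.

*Step 1: if $x,y\in A_+$, $y\ne0$ and $(j+1)\langle x\rangle\le j\langle y\rangle$, then $\langle x\rangle\le3\langle y\rangle$.*

Let $\varepsilon>0$. For large $n$, (7.2) and (7.1) give

$$\langle(x-2\varepsilon)_+\rangle\le\langle h_n\rangle+\langle(\psi_n(x)-\varepsilon)_+\rangle\le\langle y\rangle+2\langle(\psi_n(y)-\eta)_+\rangle\le3\langle y\rangle.$$

The last inequality holds because $(\psi_n(y)-\eta)_+\le(\phi_n(y)+\psi_n(y)-\eta)_+\precsim y$. Let $\varepsilon\to0$.

*Step 2: for a norm-one $b\in A_+$, $\delta\in(0,1)$ and $N\ge1$, we have $N\langle h_n\rangle\le\langle(\psi_n(b)-1+\delta)_+\rangle$ for all large $n$.*

By Glimm's halving lemma, there is a norm-one $c\in A_+$ with $3N\langle c\rangle\le\langle(b-1+\delta)_+\rangle$. Put $X=\langle h_n\rangle$ and $Y=\langle(\psi_n(c)-\frac14)_+\rangle$. For large $n$, we have $Y\neq0$ and

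$$3NY\le\langle(\psi_n(b)-1+\delta)_+\rangle,\qquad3X\le\langle(c-\tfrac12)_+\rangle\le X+Y.$$

The first inequality follows from (7.2), since $\psi_n$ asymptotically commutes with functional calculus. The second uses halving again. The third holds once $\|c-\phi_n(c)-\psi_n(c)\|<\frac14$.

From $3X\le X+Y$, induction gives $(2j+1)X\le X+jY$ for all $j$. By simplicity, $X\le\langle(c-\frac12)_+\rangle\le jY$ for some $j$. For this $j$ we get $(2j+1)X\le2jY$. Step 1 gives $X\le3Y$, which proves Step 2.

*Step 3: removing the small corner.*

Given $F$ and $\varepsilon$, take $U,N$ from Proposition 4.1. Choose positive contractions $f_n\in\overline{h_nAh_n}$ such that $f=(f_n)$ acts as a unit on $\phi(A)$. Note that $f\psi(A)=0$. By Step 2, Lemma 3.2 applies to $\psi$ and $\sigma=\phi^{(N)}$, with $e=k=f$.

The unitary $W=\phi(U)$ commutes with $\psi(a)\oplus0_N$, since $W-1$ has entries in $\phi(A)$. So it conjugates $\iota\oplus\sigma$ to $\psi\oplus\sigma$ within $\varepsilon$ on $F$. Lemma 3.3 gives a unitary $u\in\tilde A_\omega$ with $\|a-u^*\psi(a)u\|<\varepsilon$ on $F$.

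Represent $u$ by unitaries $u_n$. For some $n$, the set $F$ lies within $\varepsilon$ of the subalgebra $u_n^*D_nu_n\subseteq A$. Thus $A$ is locally approximated by subalgebras of nuclear dimension at most one. By Arveson's extension theorem, $A$ has nuclear dimension at most one. ∎

## 8. Proof of Theorem 1

*Reduction to case (a).* A simple, nuclear, stably projectionless algebra has a nonzero densely finite trace. This follows from [BC] and Haagerup's theorem on quasitraces; see [CE, §1.1]. So Proposition 7.1 shows that (c) implies (b).

KK-contractibility forces $K_0=0$, so our algebras are non-elementary. A separable, simple, non-elementary algebra of finite nuclear dimension is $\mathcal Z$-stable [Ti]. So (b) implies (a).

Assume (a). Then $A$ and $B$ are stably projectionless, because a nonzero projection would give a unital full corner with a tracial state, and hence $K_0\neq0$.

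*Passing to compact trace spaces.* A nonzero hereditary subalgebra of $A\otimes\mathbb K$ is stably isomorphic to $A$ [Br]. It is therefore again simple, nuclear, KK-contractible and $\mathcal Z$-stable [TW, §3]. Restriction identifies its trace cone with $\tilde T(A)$ [CE, §1.1]. The same holds for $B$.

Fix a nonzero positive $x$ in the Pedersen ideal of $A$, and put $\rho(\tau)=\tau(x)$. The set $\{\rho=1\}$ is a compact base of $\tilde T(A)$ [TT, Proposition 3.4]. By (Z2), there are hereditary subalgebras $A_0\subseteq A\otimes\mathbb K$ and $B_0\subseteq B\otimes\mathbb K$ with scales $\rho$ and $\rho\circ\Gamma$. All their traces are bounded, and $\Gamma$ restricts to an affine homeomorphism $\gamma:T(B_0)\to T(A_0)$ of compact sets.

Theorem 6.3 gives $\ast$-homomorphisms $A_0\to B_0$ and $B_0\to A_0$ inducing $\gamma$ and $\gamma^{-1}$. It also shows that both composites are approximately unitarily equivalent to the identity maps. By Elliott's intertwining argument [Rø1, Corollary 2.3.4], the first map is approximately unitarily equivalent to an isomorphism $A_0\to B_0$. This isomorphism also induces $\gamma$.

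*Restoring the scales.* Identify $\mathbb K\otimes\mathbb K$ with $\mathbb K$. Every nonzero trace has infinite norm on both $A_0\otimes\mathbb K$ and $A\otimes\mathbb K$, so (Z4) gives a trace-preserving isomorphism between them. The same holds for $B$. We therefore obtain an isomorphism $\Theta:A\otimes\mathbb K\to B\otimes\mathbb K$ inducing $\Gamma$.

The hereditary subalgebra $\Theta(A\otimes e_{11})$ has scale $\Sigma_A\circ\Gamma=\Sigma_B$. By (Z4), it is isomorphic to $B\otimes e_{11}$ by a trace-preserving isomorphism. The composite is an isomorphism $A\to B$ inducing $\Gamma$.

Conversely, any isomorphism $A\to B$ induces an isomorphism of scaled trace cones. ∎
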